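\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{Computable categoricity relative to the degrees above $\mathbf{0}'$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\ba}{\bar a}
\newcommand{\bb}{\bar b}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\binf}{\beta^\frown\langle\infty\rangle}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We classify the sets of degrees above $\zero'$ relative to which a computable structure can be computably categorical. Each is described by a single $\Sigma^0_2$ subset of $\omega^2$, and every such subset describes one. It follows that, for $\dd\geq\zero'$, categoricity relative to $\dd$ implies categoricity on a cone if and only if $\dd$ is hyperimmune relative to $\zero'$. In particular, the implication holds whenever $\zero'<\dd\leq\zero''$, and it fails for $\dd=\zero'$. We also show that every computable partitioned partial order occurs as a pattern of categoricity and noncategoricity strictly between $\zero'$ and $\zero''$, which answers a question of Villano. The main tool is an exact characterization of computable categoricity for $1$-decidable structures.
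\end{abstract}

\maketitle

\section{Introduction}

A basic problem of computable structure theory is to decide when isomorphisms between copies of a structure can be computed. We refer to Montalb\'an \cite{Mon21} for background. Our structures have domain $\omega$ and a computable relational language, with functions represented by their graphs.

\begin{definition}
A computable structure $\A$ is \textbf{computably categorical relative to $X$} if every $X$-computable copy of $\A$ is $X$-computably isomorphic to $\A$. It is \textbf{computably categorical on a cone} if this holds for all $X$ above some fixed degree.
\end{definition}

Plain computable categoricity is the case $X=\emptyset$. It has no simple description, since its index set is $\Pi^1_1$-complete \cite{DKL15}. Categoricity relative to all $X$ at once is equivalent to having a c.e.\ Scott family of existential formulas with parameters \cite{AKMS89,Chi90}. Goncharov \cite{Gon75} proved that the two notions agree for $2$-decidable structures. Kudinov \cite{Kud96} showed that they differ for $1$-decidable structures, although computably categorical $1$-decidable structures are always relatively $\Delta^0_2$-categorical \cite{DKLT13}.

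Downey, Harrison-Trainor, and Melnikov studied how categoricity depends on the oracle. Goncharov's theorem settles this for large oracles.

\begin{theorem}[\cite{DHM21}]\label{thm:DHM}
A computable structure is computably categorical relative to every degree above $\zero''$ or relative to none of them.
\end{theorem}

They also built a structure whose behavior alternates along an infinite chain of c.e.\ degrees. Villano \cite{Vil24} replaced the chain by an arbitrary computable partial order with a computable partition, and later treated a $1$-generic degree \cite{Vil25}. Gonzalez, Valenzuela Morales, and Villano \cite{GVV26} showed that categoricity can be either gained or lost in passing from $\zero$ to any given nonzero c.e.\ degree. Kalimullin \cite{Kal22} showed that $\zero''$ may be needed to enumerate a Scott family for a structure which is categorical on a cone.

This leaves a gap between $\zero'$ and $\zero''$. Villano \cite[Section 4]{Vil24} singles out this interval and asks whether categoricity is nonmonotonic on it. In this paper, we describe every possible behavior on the whole cone above $\zero'$. For $R\subseteq\omega^2$, the $n$th \textbf{column} of $R$ is $R^{[n]}=\{k:(n,k)\in R\}$.

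\begin{definition}
A set $R\subseteq\omega^2$ is \textbf{$X$-bounded} if there is an $X$-computable function $f$ such that $R^{[n]}\subseteq[0,f(n))$ for all but finitely many $n$. A set $S\subseteq\omega^2$ is \textbf{$X$-narrow} if every $X$-computable subset of $S$ is $X$-bounded.
\end{definition}

\begin{theorem}\label{thm:main}
For every computable structure $\A$ there is a $\Sigma^0_2$ set $S\subseteq\omega^2$ such that, for all $X\geq_T\emptyset'$,
\begin{equation}\label{eq:main}
\A\text{ is computably categorical relative to }X\iff S\text{ is $X$-narrow}.
\end{equation}
Conversely, for every $\Sigma^0_2$ set $S\subseteq\omega^2$ there is a computable structure $\A$ such that \eqref{eq:main} holds for all $X\geq_T\emptyset'$.
\end{theorem}

The first application says exactly which of these oracles can replace $\zero''$ in Goncharov's argument. A degree $\dd$ is \textbf{$\zero'$-dominated} if every $\dd$-computable function is dominated by a $\zero'$-computable function.

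\begin{theorem}\label{thm:threshold}
\leavevmode
\begin{itemize}
\item[(1)] Suppose that a computable structure is not computably categorical on a cone. Then the set of degrees $\dd\geq\zero'$ relative to which it is computably categorical is either empty or consists of exactly the $\zero'$-dominated degrees above $\zero'$.
\item[(2)] For every $\dd\leq\zero'$, some computable structure is computably categorical relative to $\dd$ but not on a cone. In particular, the second alternative in (1) occurs.
\end{itemize}
\end{theorem}

By the theorem of Miller and Martin \cite{MM68}, relativized to $\zero'$, no degree $\dd$ with $\zero'<\dd\leq\zero''$ is $\zero'$-dominated. This gives the last sentence of the following corollary.

\begin{corollary}\label{cor:threshold}
Let $\dd$ be comparable with $\zero'$. Then categoricity relative to $\dd$ implies categoricity on a cone, for all computable structures, if and only if $\dd$ is not $\zero'$-dominated. In particular, $\zero'$ is the only degree in $[\zero',\zero'']$ for which the implication fails.
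\end{corollary}

So categoricity at any degree strictly between $\zero'$ and $\zero''$ passes up to $\zero''$. It need not pass to the degrees in between, and this answers Villano's question.

\begin{theorem}\label{thm:poset}
Let $P$ be a computable partial order with a computable partition $P=P_0\sqcup P_1$. There are a computable structure $\A$ and an embedding $h$ of $P$ into the degrees which are c.e.\ in $\zero'$ and strictly between $\zero'$ and $\zero''$ such that
\begin{itemize}
\item[(1)] $\A$ is computably categorical relative to $\zero'$, $\zero''$, and every degree in $h(P_0)$, and
\item[(2)] $\A$ is not computably categorical relative to any degree in $h(P_1)$.
\end{itemize}
\end{theorem}

In spite of this, a single degree in the interval tests the entire cone above $\zero'$.

\begin{theorem}\label{thm:generic}
Let $X\geq_T\emptyset'$ and let $G$ be $1$-generic relative to $X$. A computable structure is computably categorical relative to $X\oplus G$ if and only if it is computably categorical relative to every $Y\geq_T X$. In particular, there is a degree $\dd$ with $\zero'<\dd<\zero''$ such that categoricity relative to $\dd$ is equivalent to categoricity relative to all degrees above $\zero'$.
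\end{theorem}

Our examples have infinite languages. The usual coding of structures into directed graphs \cite{HKSS02,Mon21} works uniformly in every oracle, so they can all be turned into directed graphs.

Section \ref{sec:informal} describes the strategies informally. Section \ref{sec:main} proves Theorem \ref{thm:main} by way of Theorem \ref{thm:criterion}, which in particular characterizes the computably categorical $1$-decidable structures. Section \ref{sec:threshold} proves Theorems \ref{thm:threshold} and \ref{thm:generic}, and Section \ref{sec:poset} proves Theorem \ref{thm:poset}.

\section{Informal strategies}\label{sec:informal}

\subsection{Being not computably categorical relative to a degree}
Fix $X\geq_T\emptyset'$, so that $X$ decides the existential diagram of $\A$. We build a copy $\B$ by a variant of Goncharov's construction \cite{Gon75}. To defeat a map $g:\A\to\B$, we wait for it to converge on a tuple $\ba$. We then reinterpret the finite part of $\B$ built so far, making $g(\ba)$ satisfy an existential formula $\theta$ which is false of $\ba$.

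The oracle can decide whether a given $\theta$ is usable, but it can only search for a usable one. Meanwhile $\B$ must keep growing, which may make $\theta$ unusable. So $X$ profits only from formulas that turn up within an $X$-computable time bound. Roughly, the set $S$ records all opportunities to diagonalize, and its $X$-computable subsets record those which $X$ notices in time.

\subsection{Being computably categorical relative to a degree}
Suppose a tuple $\bb$ in an $X$-computable copy imitates $\ba$ for a while and then reveals a difference. By watching $\bb$, we find a formula $\theta$ as above in $X$-computable time. If such prompt discoveries are bounded, then we can compute how long an imitation must last before it can be trusted. This yields an $X$-c.e.\ back-and-forth system.

\subsection{Coding a set into a structure}
To realize a given $S$ we use infinite-dimensional cubes of finite sets, a device taken from Turetsky \cite{Tur20}. There is one cube for each $n$, and its coordinates are grouped into blocks indexed by $k$. The $k$th block becomes asymmetric exactly when $(n,k)\in S$. A copy can hide the asymmetry in finitely many blocks of each cube, but only in blocks where it has found the asymmetry in time. A bound on these blocks gives an isomorphism.

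\subsection{Making a set narrow}
To keep a pair out of a computable subset $R$ of $S$, we enumerate it into $S$ only after $R$ has rejected it. This requires guessing which functions are total, as in the first examples separating plain and relative categoricity \cite{Sel76,Gon77}. It is the only source of infinite injury below.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{A criterion for categoricity}
Let $\A$ be a computable structure, and let $X$ compute the set of existential sentences with parameters that are true in $\A$. Every $X\geq_T\emptyset'$ does so. We may take $X=\emptyset$ exactly when $\A$ is $1$-decidable.

For tuples of the same length in copies of $\A$, write $\bar u\preceq\bar v$ if every existential formula true of $\bar u$ is true of $\bar v$. Write $\bar u\equiv\bar v$ if $\bar u\preceq\bar v$ and $\bar v\preceq\bar u$. Let $\ba_m$ be the tuple $(0,\dots,m-1)$ in $\A$. Let $\delta_k(x_0,\dots,x_{k-1})$ be the conjunction of the literals true of $\ba_k$ that use only equality and the first $k$ relation symbols. For $m\leq k$, put
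\[
\phi_{m,k}(x_0,\dots,x_{m-1})=\exists x_m\cdots\exists x_{k-1}\,\delta_k.
\]
These formulas become stronger as $k$ grows. A tuple $\bb$ satisfies all of them if and only if $\ba_m\preceq\bb$.

\begin{definition}
For $j\leq m\leq k$, let $\rho_j(m,k)$ be the least code of an existential formula $\theta(x_0,\dots,x_{m-1})$ such that $\theta$ is false of $\ba_m$ but $\phi_{m,k}\wedge\theta$ is true of some $m$-tuple of $\A$ extending $\ba_j$. If there is no such formula, let $\rho_j(m,k)=\infty$.
\end{definition}

The relation $\rho_j(m,k)\leq u$ is $X$-computable, and $\rho_j(m,k)$ is nondecreasing in $j$.

\begin{theorem}\label{thm:criterion}
For $\A$ and $X$ as above, $\A$ is computably categorical relative to $X$ if and only if the following condition holds.
\begin{itemize}
\item[$(*)_X$] For every $X$-computable $t:\omega^2\to\omega$, there are a number $j$ and an $X$-computable function $f$, with $f(m)\geq m$ for all $m$, such that $\rho_j(m,k)>t(m,k)$ whenever $m\geq j$ and $k\geq f(m)$.
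\end{itemize}
\end{theorem}

Note that any $j$ which works in $(*)_X$ can be replaced by a larger one.

\subsection{The criterion is necessary}
Assume that $\A$ is computably categorical relative to $X$, and fix an $X$-computable $t$. An \textbf{$s$-diagram} is a structure on $[0,s)$ for the first $s$ relation symbols. There are finitely many for each $s$. Hence $X$ computes a strictly increasing function $K$ with the following property. If a partial map from $[0,s)$ to $[0,s)$ extends to an embedding of an $s$-diagram into $\A$, then it extends to an embedding of that diagram with range in $[0,K(s))$. Put
\[
T(s)=\max\{t(m,k):m,k\leq K(s+1)\}.
\]

We build a copy $\B$ of $\A$, attempting to meet the requirements
\[
Q_e:\ \Phi^X_e\text{ is not an isomorphism from $\A$ to $\B$}.
\]

\textbf{Construction.} At the start of stage $s$ we have an $s$-diagram $\D_s$ and an embedding $p_s:\D_s\to\A$. Some requirements are marked, and initially none are. Let $F_e[s]$ consist of those $x<s$ such that $x<e$, or $p_s(x)<e$, or some $Q_{e'}$ with $e'<e$ has already acted at a stage greater than $x$.

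An unmarked $Q_e$ with $e<s$ \textbf{requires attention} if there are $m\leq s$, an existential formula $\theta$ with code at most $T(s)$, and an embedding $q:\D_s\to\A$ such that
\begin{itemize}
\item[(i)] $\Phi_e^X$ converges on each $i<m$ within $s$ steps, with values below $s$;
\item[(ii)] $q$ agrees with $p_s$ on $F_e[s]$; and
\item[(iii)] $\theta$ is false of $\ba_m$ and true of $q(\Phi_e^X(\ba_m))$.
\end{itemize}
There are finitely many $m$ and $\theta$ to consider, and for each pair the existence of $q$ is an existential question about $\A$. So $X$ can decide whether $Q_e$ requires attention, and can then find $q$.

If some requirement requires attention, the least such $Q_e$ \textbf{acts}. We take its $q$, mark $Q_e$, and unmark every $Q_{e'}$ with $e'>e$. If none does, let $q=p_s$. Extend $q$ to $p_{s+1}$ by sending $s$ to the least number outside the range of $q$. Define $\D_{s+1}$ by pulling back along $p_{s+1}$. It extends $\D_s$, so $\B=\bigcup_s\D_s$ is $X$-computable.

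\textbf{Verification.} A requirement acts at most once after all earlier requirements have stopped acting, so each acts finitely often. Once $Q_0,\dots,Q_e$ have stopped, (ii) preserves the image of each $x\leq e$ and the preimage of each $y\leq e$. Every number eventually enters the range. Therefore $p=\lim_s p_s$ is an isomorphism from $\B$ to $\A$, and $F_e[s]$ has a finite limit $F_e$.

By assumption, some $g=\Phi_e^X$ is an isomorphism from $\A$ to $\B$. Choose $s_0>e$ so that for $s\geq s_0$, none of $Q_0,\dots,Q_e$ acts at stage $s$, we have $F_e[s]=F_e$, and $p_s$ agrees with $p$ on $F_e$. If $Q_e$ were marked at stage $s_0$, then $p$ would extend the map $q$ from its last action. By (iii), $g$ would not be an isomorphism. So $Q_e$ is unmarked, and it does not require attention at any $s\geq s_0$.

Choose $j$ with $F_e\subseteq g([0,j))$. Let $s(m)$ be the least $s\geq\max(s_0,m)$ at which (i) holds, and let $f(m)=K(s(m))$. We claim that $j$ and $f$ witness $(*)_X$ for $t$.

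Suppose that $m\geq j$, $k\geq f(m)$, and $\rho_j(m,k)\leq t(m,k)$. Then there are a formula $\theta$ false of $\ba_m$, with code at most $t(m,k)$, and a map $v:[0,k)\to\A$ fixing $[0,j)$ pointwise such that $\delta_k(v(\ba_k))$ and $\theta(v(\ba_m))$ hold. Take $s$ with $K(s)\leq k<K(s+1)$. Then $s(m)\leq s\leq k$, and the code of $\theta$ is at most $T(s)$.

The partial map $g(i)\mapsto i$, for $i<m$, extends to the embedding $g^{-1}\res[0,s)$ of $\D_s$. By the choice of $K$, it extends to an embedding $q_0$ of $\D_s$ with range in $[0,k)$. Since $p\circ g$ is an automorphism of $\A$, the map
\[
q=p\circ g\circ v\circ q_0
\]
embeds $\D_s$ into $\A$. For $i<j$ we have $q(g(i))=p(g(i))$, which gives (ii). Also $q(g(\ba_m))=(p\circ g)(v(\ba_m))$ satisfies $\theta$, which gives (iii). Thus $Q_e$ requires attention at stage $s\geq s_0$, a contradiction.

\subsection{The criterion is sufficient}
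Assume $(*)_X$. We will use the following observation twice. Suppose that $\bar u\preceq\bar v$ in $\A$, that the entries of $\bar u$ are below $m$, and that $m\leq k$. Then
\begin{equation}\label{eq:transfer}
\text{some $m$-tuple $\bar w$ satisfies $\phi_{m,k}$ and has $w_{u_i}=v_i$ for all $i$.}
\end{equation}
Indeed, the formula $\exists\bar x\,(\phi_{m,k}(\bar x)\wedge\bigwedge_i y_i=x_{u_i})$ is true of $\bar u$, and hence of $\bar v$. If $\bar u$ and $\bar v$ both extend $\ba_j$, then so does $\bar w$.

\begin{lemma}\label{lem:flat}
There is a $j_1$ such that for all tuples $\bar u,\bar v$ extending $\ba_{j_1}$, if $\bar u\preceq\bar v$ then $\bar u\equiv\bar v$.
\end{lemma}
\begin{proof}
Apply $(*)_X$ to $t(m,k)=k$ to get $j_1$. Suppose that $\bar u\preceq\bar v$ extend $\ba_{j_1}$, and that an existential formula $\theta$ is true of $\bar v$ and false of $\bar u$. Take $m$ greater than the entries of $\bar u$, and let $\theta'$ be $\theta(x_{u_0},x_{u_1},\dots)$. Then $\theta'$ is false of $\ba_m$ and true of each $\bar w$ given by \eqref{eq:transfer}. So $\rho_{j_1}(m,k)$ is at most the code of $\theta'$ for every $k\geq m$. For large $k$, this contradicts the choice of $j_1$.
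\end{proof}

\begin{lemma}\label{lem:trust}
Let $\B$ be $X$-computable, let $\pi:\A\to\B$ be any isomorphism, and let $H$ be a nondecreasing $X$-computable function. There is an $X$-computable $f$ such that the following holds for all sufficiently large $j$. If $m\geq j$, $k\geq f(m)$, and $\bb$ is an $m$-tuple of $\B$ which extends $\pi(\ba_j)$, has entries below $H(k)$, and satisfies $\phi_{m,k}$, then $\bb\equiv\ba_m$.
\end{lemma}
\begin{proof}
Let $j_1\leq m\leq k$. For each $m$-tuple $\bb$ extending $\pi(\ba_{j_1})$ with entries below $H(k)$, run two searches simultaneously until one succeeds. The first looks for a witness to $\B\models\phi_{m,k+1}(\bb)$. The second looks for an existential $\theta$ which is false of $\ba_m$, together with a witness to $\B\models\theta(\bb)$. If there is no such $\theta$, then $\bb\preceq\ba_m$. In that case $\bb\equiv\ba_m$ by Lemma \ref{lem:flat}, so the first search succeeds. Thus the procedure halts.

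Let $t(m,k)$ be the largest code of a formula returned by the second search for one of these finitely many tuples. If none is returned, or if $j_1\leq m\leq k$ fails, let $t(m,k)=0$. Apply $(*)_X$ to $t$, obtaining $f$ and any sufficiently large $j\geq j_1$.

Let $m$, $k$, and $\bb$ be as in the statement. If the procedure for $\bb$ at $(m,k)$ returned a formula, then $\pi^{-1}(\bb)$ would witness $\rho_j(m,k)\leq t(m,k)$. Hence $\bb$ satisfies $\phi_{m,k+1}$. By induction it satisfies $\phi_{m,k'}$ for all $k'\geq k$. So $\ba_m\preceq\bb$, and Lemma \ref{lem:flat} gives $\bb\equiv\ba_m$.
\end{proof}

\begin{lemma}\label{lem:homog}
There is a $j_2$ such that any two tuples $\bar u\equiv\bar v$ extending $\ba_{j_2}$ are automorphic.
\end{lemma}
\begin{proof}
The oracle $X$ computes a nondecreasing $H$ with the following property for all $m\leq k$. If a partial map from $[0,m)$ to $[0,k)$ extends to an $m$-tuple satisfying $\phi_{m,k}$, then it extends to one with entries below $H(k)$. Apply Lemma \ref{lem:trust} with $\B=\A$ and $\pi$ the identity to get $f$ and $j_2$.

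Let $\bar u\equiv\bar v$ extend $\ba_{j_2}$ and let $y\in\A$. Take $m$ greater than the entries of $\bar uy$, and take $k\geq\max(m,f(m))$ greater than the entries of $\bar v$. By the choice of $H$, the tuple $\bar w$ in \eqref{eq:transfer} can be taken with entries below $H(k)$. Then $\bar w\equiv\ba_m$, so $\bar uy\equiv\bar vw_y$. By symmetry, $\equiv$ is a back-and-forth relation on the tuples extending $\ba_{j_2}$.
\end{proof}

Now let $\B$ be an $X$-computable copy of $\A$, and fix an isomorphism $\pi:\A\to\B$. Apply Lemma \ref{lem:trust} with $H(k)=k$, taking $j\geq j_2$. Let $W$ be the set of tuples $\bb$ of $\B$ which extend $\pi(\ba_j)$ and satisfy $\bb\equiv\ba_{|\bb|}$. An $m$-tuple extending $\pi(\ba_j)$ lies in $W$ if and only if it satisfies $\phi_{m,k}$ for some $k\geq\max(m,f(m))$ greater than its entries. So $W$ is $X$-c.e.

By Lemma \ref{lem:homog}, $W$ consists of the images of the tuples $\ba_m$, for $m\geq j$, under isomorphisms that agree with $\pi$ on $\ba_j$. Thus every tuple in $W$ has a proper extension in $W$ containing any prescribed element of $\B$. Searching for such extensions gives an $X$-computable isomorphism. This proves Theorem \ref{thm:criterion}.

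\subsection{From a structure to a set}
Given a computable structure $\A$, put
\[
S=\{(n,k):n<k\text{ and }\rho_n(n+1,k)<\infty\}.
\]
This set is c.e.\ in $\emptyset'$, and hence $\Sigma^0_2$.

\begin{lemma}\label{lem:first}
If $j\leq m\leq k$ and $\rho_j(m,k)<\infty$, then $(n,k)\in S$ for some $n$ with $j\leq n<m$.
\end{lemma}
\begin{proof}
Take $\bb$ extending $\ba_j$ which satisfies $\phi_{m,k}$ and has $\bb\not\preceq\ba_m$. Let $n$ be least with $\bb\res(n+1)\not\preceq\ba_{n+1}$, and let $\theta$ witness this. Then $j\leq n<m$. The formula $\exists x_n(\phi_{n+1,k}\wedge\theta)$ is true of $\bb\res n$. Since $\bb\res n\preceq\ba_n$, it is true of $\ba_n$. So $\rho_n(n+1,k)<\infty$.
\end{proof}

\begin{lemma}
For $X\geq_T\emptyset'$, condition $(*)_X$ holds if and only if $S$ is $X$-narrow.
\end{lemma}
\begin{proof}
Assume $(*)_X$, and let $R\subseteq S$ be $X$-computable. Put $t(n+1,k)=\rho_n(n+1,k)$ for $(n,k)\in R$, and let $t$ be $0$ elsewhere. This function is $X$-computable, so take $j$ and $f$ for it. If $n\geq j$ and $k\geq f(n+1)$, then
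\[
\rho_n(n+1,k)\geq\rho_j(n+1,k)>t(n+1,k),
\]
so $(n,k)\notin R$. Hence $R$ is $X$-bounded.

Conversely, assume that $S$ is $X$-narrow, and let $t$ be $X$-computable. For each triple $j\leq m\leq k$ with $\rho_j(m,k)\leq t(m,k)$, search for an $n$ as in Lemma \ref{lem:first}, and put the first pair $(n,k)$ found into $R$. There are finitely many triples for each $k$, so $R$ is an $X$-computable subset of $S$. Let an $X$-computable $f_0$ bound the columns $R^{[n]}$ with $n\geq j_0$. Then $j_0$ and $f(m)=\max\{m,f_0(0),\dots,f_0(m)\}$ witness $(*)_X$ for $t$.
\end{proof}

Together with Theorem \ref{thm:criterion}, this proves the first half of Theorem \ref{thm:main}.

\subsection{From a set to a structure}
Call $\kappa:\omega^2\to\omega\cup\{\infty\}$ \textbf{left-c.e.}\ if the relation $i<\kappa(n,k)$ is c.e. For such a $\kappa$, the set $S_\kappa=\{(n,k):\kappa(n,k)<\infty\}$ is $\Sigma^0_2$, and $\kappa\res S_\kappa$ is partial $\emptyset'$-computable.

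\begin{lemma}\label{lem:kappa}
If $\psi$ is a partial $\emptyset'$-computable function on $\omega^2$, then there is a left-c.e.\ $\kappa$ such that $S_\kappa=\operatorname{dom}\psi$ and $\kappa\geq\psi$ on this set.
\end{lemma}
\begin{proof}
Write $\psi(x)=y$ as $\exists u\,\forall v\,M(x,y,u,v)$ with $M$ computable. Let $\kappa(x)$ be the least code $\langle y,u\rangle$ such that $\forall v\,M(x,y,u,v)$, or $\infty$ if there is none. We use a pairing function with $\langle y,u\rangle\geq y,u$.
\end{proof}

Fix a left-c.e.\ $\kappa$, and write $+$ for symmetric difference. Given a function $\eta$ from $\omega^2$ to finite subsets of $\omega$, define a structure $\A(\kappa,\eta)$ with two kinds of elements.
\begin{itemize}
\item The \textbf{points} are the pairs $(n,x)$, where $n\in\omega$ and $x\subseteq\omega^2$ is finite.
\item The point $(n,x)$ has a \textbf{$k$-flag} $(n,x,k)$ exactly when $x^{[k]}+\eta(n,k)\subseteq[0,\kappa(n,k))$.
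\end{itemize}
A unary relation $U_n$ holds of the points $(n,x)$. A binary relation $E_{k,i}$ joins each point $(n,x)$ to $(n,x+\{(k,i)\})$. A binary relation $L_k$ joins each $k$-flag to its point.

Code the points by the even numbers in a fixed way, and code the infinitely many flags by the odd numbers in the order in which they are enumerated. This presentation is computable in $\eta$. Let $\A(\kappa)$ be the computable structure obtained when $\eta$ is constantly $\emptyset$.

\begin{lemma}\label{lem:translate}
Suppose that $\eta(n,k)\subseteq[0,\kappa(n,k))$ for all $n$ and all $k\geq f(n)$. Then there is an isomorphism from $\A(\kappa)$ to $\A(\kappa,\eta)$ computable in $f\oplus\eta$.
\end{lemma}
\begin{proof}
Put $z_n=\bigcup_{k<f(n)}\{k\}\times\eta(n,k)$ and send $(n,x)$ to $(n,x+z_n)$. This preserves each $U_n$ and $E_{k,i}$. For every $k$ we have $z_n^{[k]}+\eta(n,k)\subseteq[0,\kappa(n,k))$. So a point has a $k$-flag if and only if its image does, and we extend the map to flags by searching.
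\end{proof}

The next lemma holds for all oracles, not only those above $\emptyset'$.

\begin{lemma}\label{lem:cubecat}
Suppose that $\{(n,k):\kappa(n,k)\leq t(n,k)\}$ is $X$-bounded for every $X$-computable $t$. Then $\A(\kappa)$ is computably categorical relative to $X$.
\end{lemma}
\begin{proof}
Let $\B$ be an $X$-computable copy, and let $b_n$ be the least element of $U_n^\B$. Following the relations $E_{k,i}$, we can $X$-computably write each element of $U_n^\B$ as $b_n+x$ for a unique finite $x\subseteq\omega^2$. For each $(n,k)$, search for a finite set $\eta(n,k)$ such that $b_n+(\{k\}\times\eta(n,k))$ has a $k$-flag.

Fix an isomorphism from $\B$ to $\A(\kappa)$, and say it sends $b_n$ to $(n,y_n)$. Then $b_n+x$ has a $k$-flag if and only if $x^{[k]}+y_n^{[k]}\subseteq[0,\kappa(n,k))$. So the search succeeds, and
\[
\eta(n,k)+y_n^{[k]}\subseteq[0,\kappa(n,k)).
\]
This has two consequences. First, $b_n+x\mapsto(n,x)$ extends to an $X$-computable isomorphism from $\B$ to $\A(\kappa,\eta)$. Second, the set
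\[
R=\{(n,k):\eta(n,k)\not\subseteq[0,\kappa(n,k))\}
\]
has finite columns, because each $y_n$ is finite.

Let $t(n,k)=\max(\eta(n,k)\cup\{0\})$. Then $\kappa\leq t$ on $R$, so $R$ is $X$-bounded. After changing finitely many values, the bound is valid for every column, and Lemma \ref{lem:translate} applies.
\end{proof}

\begin{lemma}\label{lem:cube}
For $X\geq_T\emptyset'$, the structure $\A(\kappa)$ is computably categorical relative to $X$ if and only if $S_\kappa$ is $X$-narrow.
\end{lemma}
\begin{proof}
The sets in Lemma \ref{lem:cubecat} are $X$-computable subsets of $S_\kappa$, so narrowness implies categoricity.

For the converse, let $R\subseteq S_\kappa$ be $X$-computable. Say that $e$ is \textbf{ready} at $(n,k)$ if $e<n$ and, within $k$ steps, $\Phi_e^X$ sends the point $(n,\emptyset)$ to a point $(n,x)$ with $x\subseteq[0,k)\times\omega$. Readiness persists as $k$ grows. Put $\eta(n,k)=\{\kappa(n,k)\}$ if, for some $e$, the number $k$ is least such that $(n,k)\in R$ and $e$ is ready at $(n,k)$. Otherwise put $\eta(n,k)=\emptyset$.

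The function $\eta$ is $X$-computable, and for each $n$ at most $n$ of the sets $\eta(n,k)$ are nonempty. By Lemma \ref{lem:translate}, $\A(\kappa,\eta)$ is an $X$-computable copy of $\A(\kappa)$. So some $\Phi_e^X$ is an isomorphism from $\A(\kappa)$ onto it.

For $n>e$, let $f(n)$ be the least $k$ such that $e$ is ready at $(n,k)$. Suppose that $(n,k)\in R$ for some $k\geq f(n)$, and take the least such $k$. Then $\eta(n,k)=\{\kappa(n,k)\}$, and the image $(n,x)$ of $(n,\emptyset)$ has $x^{[k]}=\emptyset$. So $(n,x)$ has no $k$-flag, whereas $(n,\emptyset)$ has one in $\A(\kappa)$. This contradiction shows that $f$ bounds $R$.
\end{proof}

By Lemma \ref{lem:kappa}, every $\Sigma^0_2$ subset of $\omega^2$ has the form $S_\kappa$. This completes the proof of Theorem \ref{thm:main}.

\section{Proofs of Theorems \ref{thm:threshold} and \ref{thm:generic}}\label{sec:threshold}

We first read off categoricity on a cone from the set $S$. The following lemma also recovers Theorem \ref{thm:DHM}.

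\begin{lemma}\label{lem:cone}
If $X\geq_T\emptyset''$, then a $\Sigma^0_2$ set $S$ is $X$-narrow if and only if only finitely many of its columns are infinite.
\end{lemma}
\begin{proof}
Since $S\leq_T X$, it is $X$-narrow if and only if it is $X$-bounded. The oracle $X$ can decide whether $S^{[n]}\subseteq[0,k)$, so it can find a bound for any finite column.
\end{proof}

\begin{lemma}\label{lem:escape}
Suppose that $X\geq_T\emptyset'$ is not $\zero'$-dominated. Then an $X$-narrow $\Sigma^0_2$ set $S$ has only finitely many infinite columns.
\end{lemma}
\begin{proof}
Let $t$ be an increasing $X$-computable function which no $\emptyset'$-computable function dominates. Fix a $\emptyset'$-computable enumeration $(S_s)$ of $S$, and put
\[
R=\{(n,k):(n,k)\in S_{t(k)}\}.
\]
This is an $X$-computable subset of $S$, so almost all of its columns are finite.

Suppose that $S^{[n]}$ is infinite. Let $g(i)$ be the least $s$ such that $S_s^{[n]}$ contains some $k\geq i$. Since $g\leq_T\emptyset'$, we have $t(i)\geq g(i)$ for infinitely many $i$. For each such $i$, the corresponding $k$ has $t(k)\geq g(i)$, and so $(n,k)\in R$. Thus $R^{[n]}$ is infinite.
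\end{proof}

\begin{lemma}\label{lem:slow}
For every $Z$ there is a partial $Z$-computable function $\psi$ on $\omega^2$ such that
\begin{itemize}
\item[(1)] infinitely many columns of $\operatorname{dom}\psi$ are infinite, and
\item[(2)] $\{(n,k):\psi(n,k){\downarrow}\leq t(n,k)\}$ is $Z$-bounded for every $Z$-computable $t$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\ell_e(k)$ be the largest $\ell\leq k$ such that $\Phi_e^Z$ converges within $k$ steps on all inputs below $\ell$. This is nondecreasing in $k$, and its limit $\lambda(e)$ is $\infty$ exactly when $\Phi_e^Z$ is total.

Index the columns by finite strings $\sigma$ over $\omega\cup\{\infty\}$. Declare $\psi(\sigma,k)$ to be defined if, for every $e<|\sigma|$, either
\[
\sigma(e)=\ell_e(k),\qquad\text{or}\qquad\sigma(e)=\infty\text{ and }\Phi_e^Z(\sigma,k){\downarrow}.
\]
Its value is the least number greater than all $\Phi_e^Z(\sigma,k)$ with $\sigma(e)=\infty$. If $\sigma$ is an initial segment of $\lambda$, then its column is cofinite. This gives (1).

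For (2), let $t=\Phi_e^Z$ be total. Call $\sigma$ \textbf{wrong} if, for some $i\leq e$ with $i<|\sigma|$, the entry $\sigma(i)$ is finite and differs from $\lambda(i)$. Using the finite parameter $\lambda\res(e+1)$, we can decide whether $\sigma$ is wrong and find such an $i$. If $\sigma(i)>\lambda(i)$, let $f(\sigma)=0$. If $\sigma(i)<\lambda(i)$, let $f(\sigma)$ be the least $k$ with $\ell_i(k)>\sigma(i)$. In both cases $\psi(\sigma,k)$ is undefined for all $k\geq f(\sigma)$.

If $\sigma$ is not wrong, let $f(\sigma)=0$. Only finitely many such $\sigma$ have length at most $e$. All the others have $\sigma(e)=\infty$, so $\psi(\sigma,k)>t(\sigma,k)$ whenever $\psi(\sigma,k)$ is defined. Hence $f$ is the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:threshold}]
For (1), let $S$ correspond to the structure $\A$ as in Theorem \ref{thm:main}. By Lemma \ref{lem:cone}, $S$ has infinitely many infinite columns. By Lemma \ref{lem:escape}, $\A$ is not computably categorical relative to any $X\geq_T\emptyset'$ which is not $\zero'$-dominated.

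Now let $X\geq_T\emptyset'$ be $\zero'$-dominated. Every $X$-computable function is bounded everywhere by a $\emptyset'$-computable one. In $(*)_X$, a larger $t$ makes the demand stronger, and $f$ can always be increased. So $(*)_X$ is equivalent to $(*)_{\emptyset'}$. By Theorem \ref{thm:criterion}, $\A$ is computably categorical relative to all such $X$ or to none.

For (2), let $Z\in\dd$ and take $\psi$ from Lemma \ref{lem:slow}. Since $Z\leq_T\emptyset'$, Lemma \ref{lem:kappa} gives a left-c.e.\ $\kappa\geq\psi$ with $S_\kappa=\operatorname{dom}\psi$. By Lemma \ref{lem:cubecat}, $\A(\kappa)$ is computably categorical relative to $Z$. By Lemmas \ref{lem:cube} and \ref{lem:cone}, it is not computably categorical relative to any $X\geq_T\emptyset''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:generic}]
An $X$-bounded set is $Y$-narrow for every $Y\geq_T X$. So by Theorem \ref{thm:main}, it is enough to show that every $(X\oplus G)$-narrow $\Sigma^0_2$ set $S$ is $X$-bounded.

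Fix an $X$-computable enumeration $(S_s)$ of $S$. Let $t(k)$ be the least $s\geq k$ with $s\in G$. The set $R=\{(n,k):(n,k)\in S_{t(k)}\}$ is an $(X\oplus G)$-computable subset of $S$. So some total $\Phi^{X\oplus G}$ bounds its columns from some $n_0$ on.

Let $W$ be the set of binary strings $\tau$ for which there are $n\geq n_0$, $k$, and $s$ such that $\Phi^{X\oplus\tau}(n){\downarrow}\leq k$, the number $s$ is least with $s\geq k$ and $\tau(s)=1$, and $(n,k)\in S_s$. Then $W$ is $X$-c.e.\ and contains no initial segment of $G$. By genericity, some $\sigma\subset G$ has no extension in $W$.

Given $n$, use $X$ to find $\tau\supseteq\sigma$ with $\Phi^{X\oplus\tau}(n){\downarrow}$. Let $f(n)$ be the maximum of this value and $|\tau|$. Suppose that $n\geq n_0$, $k\geq f(n)$, and $(n,k)\in S$. Choose $s\geq k$ with $(n,k)\in S_s$. Then $\tau0^{s-|\tau|}1\in W$, which is impossible. So $f$ bounds $S$.

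For the last assertion, take $X=\emptyset'$ and choose $G\leq_T\emptyset''$. Then $\emptyset'<_T\emptyset'\oplus G$ and $(\emptyset'\oplus G)'\equiv_T\emptyset''$.
\end{proof}

\section{Proof of Theorem \ref{thm:poset}}\label{sec:poset}

By Theorem \ref{thm:main}, we only need to build a set $S$ and the degrees. We give an unrelativized construction and then relativize it to $\emptyset'$. First adjoin a new least element and a new greatest element to $P$, and put both in $P_0$. This will keep the images of the original elements away from the ends of the interval.

\subsection{Requirements}
We build a partial computable function $\gamma$, with graph $S$ and domain $B$. Computably partition $\omega$ into infinite sets $C_i$, for $i\in P\times\{0,1\}$. For $r\in P$, put
\[
U_r=\bigcup_{p\leq r}\bigl(C_{(p,0)}\cup C_{(p,1)}\bigr),\qquad
V_r=\begin{cases}U_r&\text{if }r\in P_0,\\ U_r\setminus C_{(r,1)}&\text{if }r\in P_1.\end{cases}
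\]
For a set $U$, write $S|U=S\cap(U\times\omega)$. We use the c.e.\ sets
\[
D_r=(S|U_r)\oplus(B\cap V_r),\qquad D(U)=(S|U)\oplus(B\cap U),\qquad J_i=S\oplus(B\setminus C_i).
\]
Note that $D_p=D(U_p)$ for $p\in P_0$. For all $i$ and $e$, and for $U=\emptyset$ and each $U=U_p$ with $p\in P_0$, we meet the requirements
\begin{align*}
N_e^i&:\ \text{if $\Phi_e^{J_i}$ is total, then $\gamma(n){\downarrow}\geq\Phi_e^{J_i}(n)$ for some $n\in C_i$},\\
T_e^U&:\ \text{if $\Phi_e^{D(U)}$ is the characteristic function of a set $R\subseteq S$, then $R$ is $D(U)$-bounded}.
\end{align*}

\begin{lemma}\label{lem:suffices}
If all requirements are met, then $D_p\leq_T D_r$ if and only if $p\leq r$. Moreover, $S$ is $\emptyset$-narrow, and $S$ is $D_r$-narrow if and only if $r\in P_0$.
\end{lemma}
\begin{proof}
Each column of $S$ has at most one element, so a bound for almost all columns can be changed finitely into a bound for all of them. Thus the $N$-requirements ensure that $S|C_i$ is not $J_i$-bounded. Note also that $D_r\leq_T J_i$ whenever $C_i\cap V_r=\emptyset$.

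If $p\leq r$, then $U_p\subseteq U_r$ and $V_p\subseteq V_r$, so $D_p\leq_T D_r$. If $p\not\leq r$, let $i=(p,0)$. Then $S|C_i$ is $D_p$-bounded because $C_i\subseteq V_p$. It is not $D_r$-bounded because $D_r\leq_T J_i$. Hence $D_p\not\leq_T D_r$.

The $T$-requirements make $S$ narrow relative to $\emptyset$ and to each $D_p$ with $p\in P_0$. For $r\in P_1$ and $i=(r,1)$, we have $S|C_i\leq_T D_r\leq_T J_i$. So $S|C_i$ witnesses that $S$ is not $D_r$-narrow.
\end{proof}

\subsection{Construction}
The tree of strategies is $\{\infty,w\}^{<\omega}$, with $\infty<_L w$. Each node of length $l$ is assigned the $l$th $N$-requirement and the $l$th $T$-requirement. A node $\alpha$ has \textbf{higher priority} than $\alpha'$ if $\alpha\subsetneq\alpha'$ or $\alpha<_L\alpha'$. A \textbf{large} number is greater than the current stage and all numbers seen so far, including uses and values of computations. The suffix $[s]$ refers to the start of stage $s$.

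If $\beta$ is assigned $T_e^U$, let $\ell_\beta(s)$ be the largest $\ell\leq s$ such that for each $x<\ell$, either $\Phi_e^{D(U)}(x)[s]=0$, or $\Phi_e^{D(U)}(x)[s]=1$ and $x\in S[s]$. Here pairs are identified with their codes.

At stage $s$ we begin by visiting the root. If we reach a node of length $s$, the stage ends there. Otherwise, let $\alpha$ be the node being visited, and let $N_e^i$ be assigned to it.

\textbf{Case 1}: If $\alpha$ has no witness, choose a large witness $n_\alpha\in C_i$ and end the stage.

\textbf{Case 2}: If $n_\alpha$ is defined, $k_\alpha$ is undefined, and $\Phi_e^{J_i}(n_\alpha)[s]{\downarrow}$, choose $k_\alpha$ large and end the stage.

\textbf{Case 3}: Suppose that $n_\alpha$ and $k_\alpha$ are defined, $\gamma(n_\alpha)$ is undefined, and $\langle n_\alpha,k_\alpha\rangle<\ell_\beta(s)$ for every $\beta$ with $\binf\subseteq\alpha$. Define $\gamma(n_\alpha)=k_\alpha$ and end the stage.

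\textbf{Case 4}: Otherwise, take outcome $\infty$ if $\ell_\alpha(s)>\ell_\alpha(s')$ for every earlier stage $s'$ at which $\alpha$ took outcome $\infty$. If not, take outcome $w$. Visit the corresponding successor of $\alpha$.

In Cases 1--3 we say that $\alpha$ \textbf{acts}. At the end of the stage, initialize every node of lower priority than the last node visited, by cancelling its parameters.

\subsection{Verification}
A node acts at most three times between initializations. By induction on length, there is an infinite leftmost path of nodes visited infinitely often, and each node on it is initialized and acts only finitely often. We call it the true path.

Choosing a witness initializes all nodes of lower priority. So at any time, a node of higher priority has a smaller witness than a node of lower priority.

\begin{lemma}
Every requirement $N_e^i$ is met.
\end{lemma}
\begin{proof}
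Let $\alpha$ be the node on the true path assigned $N_e^i$, and let $n$ be its final witness. Suppose that $\Phi_e^{J_i}$ is total. Then $\alpha$ eventually acts in Case 2 with this witness, and $k_\alpha$ exceeds the value and the use of the computation it sees.

This computation is preserved. No node of higher priority acts again, and nodes of lower priority choose new witnesses above the use. An enumeration by $\alpha$ itself puts a large code into $S$ and does not change $B\setminus C_i$.

For each $\beta$ with $\binf\subseteq\alpha$, the value $\ell_\beta(s)$ tends to infinity along the stages at which $\alpha$ is visited. So Case 3 eventually applies, and $\gamma(n)=k_\alpha>\Phi_e^{J_i}(n)$.
\end{proof}

\begin{lemma}
Every requirement $T_e^U$ is met.
\end{lemma}
\begin{proof}
Let $\beta$ be the node on the true path assigned $T_e^U$, and suppose that $\Phi_e^{D(U)}$ computes $R\subseteq S$. Then $\ell_\beta(s)\to\infty$, so $\binf$ is on the true path.

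Given $n$, use $D(U)$ to find a stage $s(n)>n$ at which $\binf$ is visited and
\[
B[s(n)]\cap U\cap[0,n]=B\cap U\cap[0,n].
\]
Put $f(n)=\gamma(n)+1$ if $\gamma(n)$ was defined before stage $s(n)$, and $f(n)=0$ otherwise. We show that $f$ bounds almost all columns of $R$.

Suppose that $(n,k)\in R$ and $k\geq f(n)$. Then some node $\alpha$ defined $\gamma(n)=k$ at a stage $s\geq s(n)$. In particular, $n\notin U$. Since witnesses are large, $\alpha$ chose $n$ before stage $n$. So $\alpha$ is not to the right of $\binf$, as it would then have lost this witness at stage $s(n)$ without being visited.

Suppose that $\binf\subseteq\alpha$. At stage $s$ we have $\langle n,k\rangle<\ell_\beta(s)$ and $(n,k)\notin S[s]$. Hence $\Phi_e^{D(U)}(n,k)[s]=0$. The action of $\alpha$ does not change $D(U)$, because $n\notin U$. Consider any $n'$ for which $\gamma(n')$ is defined later. If $n'$ was chosen after stage $s$, then it exceeds the use of this computation. Otherwise it belonged at stage $s$ to a node of higher priority than $\alpha$. Then $n'<n$, and $n'\notin U$ by the choice of $s(n)$. So the computation is preserved, which contradicts $(n,k)\in R$.

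The only remaining possibilities are $\alpha\subseteq\beta$ and $\alpha<_L\beta$. These nodes choose finitely many witnesses altogether, so there are only finitely many such $n$.
\end{proof}

Now carry out the construction with an additional oracle $\emptyset'$ in every computation. Then $S$ is $\Sigma^0_2$, and $h(r)=\deg(D_r\oplus\emptyset')$ is c.e.\ in and above $\zero'$. By the relativization of Lemma \ref{lem:suffices}, $h$ is an embedding, $S$ is $\zero'$-narrow, and $S$ is $h(r)$-narrow exactly when $r\in P_0$. By Lemma \ref{lem:cone}, $S$ is also $\zero''$-narrow. The images of the original elements of $P$ lie strictly between those of the two adjoined elements, and hence strictly between $\zero'$ and $\zero''$. The structure given by Theorem \ref{thm:main} is as required. \qed

\section{Conclusion}

Above $\zero'$, categoricity relative to a degree is a matter of rates of growth. By Theorem \ref{thm:criterion}, two oracles above $\zero'$ make the same computable structures categorical whenever each function computable from one is dominated by a function computable from the other. The notion is also arithmetical there. Counting quantifiers in $(*)_{\emptyset'}$ shows that the index set of the structures which are computably categorical relative to $\zero'$ is $\Pi^0_5$, in contrast with the $\Pi^1_1$-completeness at $\zero$.

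Our classification does not cover degrees that fail to compute $\zero'$, but Lemma \ref{lem:cubecat} gives some information about them. Kurtz \cite{Kur81} showed that a single $\emptyset'$-computable function dominates all $X$-computable functions for almost every $X$. Applying Lemmas \ref{lem:kappa} and \ref{lem:cubecat} to it, we get a computable structure which is computably categorical relative to almost every oracle. By Lemmas \ref{lem:cube} and \ref{lem:cone}, this structure is not computably categorical on a cone. We do not know whether one direction of Corollary \ref{cor:threshold} extends to all degrees.

\begin{question}
Suppose that $\dd$ is incomparable with $\zero'$ and is not $\zero'$-dominated. Does categoricity relative to $\dd$ imply categoricity on a cone?
\end{question}

Theorems \ref{thm:poset} and \ref{thm:generic} show that categoricity always persists upward from some degrees between $\zero'$ and $\zero''$, but not from others. By Theorem \ref{thm:main} and the proof of Theorem \ref{thm:generic}, locating the first kind is the following problem, which no longer mentions structures.

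\begin{question}
For which $\dd\geq\zero'$ is every $\dd$-narrow $\Sigma^0_2$ set $\dd$-bounded?
\end{question}

\begin{thebibliography}{AKMS89}

\bibitem[AKMS89]{AKMS89} C. Ash, J. Knight, M. Manasse, and T. Slaman, \emph{Generic copies of countable structures}, Ann. Pure Appl. Logic 42 (1989), 195--205.

\bibitem[Chi90]{Chi90} J. Chisholm, \emph{Effective model theory vs.\ recursive model theory}, J. Symbolic Logic 55 (1990), 1168--1191.

\bibitem[DHM21]{DHM21} R. Downey, M. Harrison-Trainor, and A. Melnikov, \emph{Relativizing computable categoricity}, Proc. Amer. Math. Soc. 149 (2021), 3999--4013.

\bibitem[DKL+15]{DKL15} R. Downey, A. Kach, S. Lempp, A. Lewis-Pye, A. Montalb\'an, and D. Turetsky, \emph{The complexity of computable categoricity}, Adv. Math. 268 (2015), 423--466.

\bibitem[DKLT13]{DKLT13} R. Downey, A. Kach, S. Lempp, and D. Turetsky, \emph{Computable categoricity versus relative computable categoricity}, Fund. Math. 221 (2013), 129--159.

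\bibitem[Gon75]{Gon75} S. Goncharov, \emph{Autostability and computable families of constructivizations}, Algebra i Logika 14 (1975), 647--680.

\bibitem[Gon77]{Gon77} S. Goncharov, \emph{The quantity of nonautoequivalent constructivizations}, Algebra i Logika 16 (1977), 257--282.

\bibitem[GVV26]{GVV26} D. Gonzalez, J. J. Valenzuela Morales, and J. D. Villano, \emph{Switching categoricity behavior with a given degree}, arXiv:2609.21047.

\bibitem[HKSS02]{HKSS02} D. Hirschfeldt, B. Khoussainov, R. Shore, and A. Slinko, \emph{Degree spectra and computable dimensions in algebraic structures}, Ann. Pure Appl. Logic 115 (2002), 71--113.

\bibitem[Kal22]{Kal22} I. Kalimullin, \emph{Notes on degrees of relative computable categoricity}, arXiv:2207.08316.

\bibitem[Kud96]{Kud96} O. Kudinov, \emph{An autostable $1$-decidable model without a computable Scott family of $\exists$-formulas}, Algebra i Logika 35 (1996), 458--467.

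\bibitem[Kur81]{Kur81} S. Kurtz, \emph{Randomness and genericity in the degrees of unsolvability}, Ph.D. thesis, University of Illinois at Urbana-Champaign, 1981.

\bibitem[MM68]{MM68} W. Miller and D. A. Martin, \emph{The degrees of hyperimmune sets}, Z. Math. Logik Grundlagen Math. 14 (1968), 159--166.

\bibitem[Mon21]{Mon21} A. Montalb\'an, \emph{Computable Structure Theory: Within the Arithmetic}, Cambridge University Press, 2021.

\bibitem[Sel76]{Sel76} V. Selivanov, \emph{Enumerations of families of general recursive functions}, Algebra i Logika 15 (1976), 205--226.

\bibitem[Tur20]{Tur20} D. Turetsky, \emph{Coding in the automorphism group of a computably categorical structure}, J. Math. Log. 20 (2020); arXiv:1905.07850.

\bibitem[Vil24]{Vil24} J. D. Villano, \emph{Computable categoricity relative to a c.e.\ degree}, arXiv:2401.06641.

\bibitem[Vil25]{Vil25} J. D. Villano, \emph{Extensions of categoricity relative to a degree}, arXiv:2505.15706.

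\end{thebibliography}

\end{document}
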